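\documentclass[reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Cond}[Thm]{Condition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Exam}[Thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\e}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent{\it Step #1.}}

\title[Zero-range systems with arbitrary slow sites]
{Hydrodynamics and condensation in zero-range systems with arbitrary slow sites}
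\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive the diffusive scaling limit of the symmetric zero-range process on $\Z/N\Z$ when each site carries its own jump rate. The number, positions and strengths of the slow sites are unrestricted, the dynamics need not be attractive, and the initial profile is any finite measure. The limit solves $\partial_t\pi=\partial_{xx}u$, where the mass $\pi$ and the fugacity $u$ are linked through the scaling limit of the equilibrium mass. Instead of monotone rates, we require that a rate never drops by more than a fixed factor, and that its geometric means over windows of $o(\log N)$ occupation numbers are almost nondecreasing. With windows of order $\log N$ the conclusion is false.

For finitely many defects and rates $g(n)\sim n^\alpha$, we identify the boundary conditions for all $\alpha\ge0$ and all defect strengths. This extends the theorems of Sethuraman and Xue and removes their monotonicity, Lipschitz, entropy and stochastic domination assumptions.
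\end{abstract}

\subjclass[2020]{60K35}
\keywords{zero-range process, hydrodynamic limit, slow site, condensation, boundary condition, trap model}
\maketitle

\section{Introduction}

This article concerns the large-scale evolution of mass in one-dimensional symmetric zero-range processes in which some sites, possibly very many, release their particles slowly. We look for one macroscopic equation which covers all arrangements of such defects, and for the property of the interaction on which its validity rests.

For exclusion processes, a slow bond leads to periodic, Robin or Neumann conditions, according to its strength \cite{FGN}. In a zero-range system a slow site can also store a macroscopic mass. For asymmetric attractive dynamics this effect is treated in \cite{Lan} for one defect and in \cite{BMRS} for a disordered medium. For symmetric dynamics, Koukkous \cite{Kou} obtained a homogenized diffusion equation under random rates. Jara, Landim and Teixeira \cite{JLT} showed that independent particles among heavy-tailed traps follow a linear equation with a singular speed measure, in the spirit of Stone's theorem on birth and death chains \cite{Sto}. Slow reservoirs at the ends of an interval are studied for attractive rates in \cite{AGNR}, and homogeneous condensing rates with subcritical profiles in \cite{Sta}.

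The closest work is that of Sethuraman and Xue \cite{SX}, whose setting is our starting point. They take a nondecreasing Lipschitz rate $g(n)\sim n^\alpha$ with $0\le\alpha\le1$, and divide it by $\lambda_jN^{\beta_j}$ at finitely many macroscopically separated sites, with $\beta_j\le0$ if $\alpha=0$. Their initial laws have relative entropy $O(N)$ with respect to an equilibrium, and are stochastically dominated by a product measure. They find a nonlinear heat equation with evolving atoms, Dirichlet conditions or threshold conditions at the defects.

\subsection{Sketch of results}
Let site $k$ have its own rate $g_k$, which may depend on $N$, and let $R_k(\phi)\in[0,\infty]$ be its mean occupation in equilibrium at fugacity $\phi$. Along a subsequence, the measures $N^{-1}\sum_kR_k(\phi)\delta_{k/N}$ always converge to possibly infinite measures $\cR_\phi$, for a dense set of values of $\phi$.

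\subsubsection{Arbitrary defects}
Theorem \ref{thm:main} states that this static limit determines the dynamics. From any finite initial measure, the empirical measure converges to the unique solution of
\begin{equation}\label{pde}
\partial_t\pi_t=\partial_{xx}u_t,\qquad
\pi_t\ge\cR_\phi\ \text{ on }\{u_t>\phi\},\qquad
\pi_t\le\cR_\phi\ \text{ on }\{u_t<\phi\}.
\end{equation}
An atom of $\cR_\phi$ produces an evolving condensate. An infinite atom imposes the ceiling $u\le\phi$ at its location. For rates $g_k=g/\lambda_{k,N}$ with $g(n)\sim n^\alpha$, $\alpha\ge0$, the theorem applies to every array $\lambda_{k,N}\ge1$. Many fast sites are allowed as well, so that we also obtain an interacting version of the trap model of \cite{JLT}; see Example \ref{ex:traps}.

\subsubsection{Finitely many defects}
Theorem \ref{thm:finite} treats the model of \cite{SX}, assuming about $g$ only that it is positive on $\N$ and that $g(n)\sim n^\alpha$ for some $\alpha\ge0$. Each super-slow site ($\beta_j>\alpha$) may start with its own superlinear number of particles, and imposes its own Dirichlet value. The value $0$, an absorbing boundary, is included. So is the case $\alpha=0$, $\beta_j>0$.

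\subsubsection{The assumption on the rates}
Monotonicity is replaced by approximate monotonicity of geometric means over windows of length $o(\log N)$. Proposition \ref{prop:sharp} shows that this order is optimal: with windows of length $O(\log N)$, a single defect can stay in a metastable state, and \eqref{pde} fails.

\subsection{Proof ideas}
We compare the process, in the $H^{-1}$ norm, with the lattice equation $\dot\rho(k)=\Delta\Phi_k(\rho(k))$, where $\Phi_k$ inverts $R_k$. The $H^{-1}$ method is due to Chang and Yau \cite{CY}, and was used for zero-range dynamics by Jara \cite{Jar}. The passage from the lattice equation to \eqref{pde} is deterministic. It relies on a smoothing estimate familiar from the theory of monotone operators \cite{Bre}.

The difficulty is that one site may hold a positive fraction of all particles. Averaged block estimates are then of no use, and no coupling is available to cut off large occupations. We prove instead that the law $p$ of the occupation of site $k$ makes $n\mapsto p(n)g_k(1)\cdots g_k(n)$ almost log-convex, with an error which remains polynomially small when sites are weighted by their mass. This follows from an entropy production bound as in \cite{GPV}, and from the fact that an average of many annihilation operators almost commutes with its adjoint. The latter idea comes from Bogoliubov's approximation for the Bose gas; see \cite{LSY}.

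Log-convexity gives the required sign in the $H^{-1}$ computation. To make this robust we solve two Poisson equations for birth and death chains, as in Stein's method \cite{BX}. Their solutions grow exponentially in the window length, which explains the scale $\log N$.

\subsection{Paper outline}
Sections \ref{sec:model} and \ref{sec:initial} describe the model and the initial laws, and Section \ref{sec:results} contains the results. Section \ref{sec:outline} proves Theorem \ref{thm:main} from the estimates of Sections \ref{sec:energy}--\ref{sec:limit}. Theorem \ref{thm:finite} is proved in Section \ref{sec:boundary}, and uniqueness in Section \ref{sec:unique}.

\section{Model description}\label{sec:model}

Let $\T_N=\Z/N\Z$, $\T=\R/\Z$ and $\Omega_N=\N_0^{\T_N}$. We write $|\eta|$ for the number of particles of $\eta\in\Omega_N$, and $e_k$ for the configuration with a single particle, at $k$. A \emph{rate} is a function $g:\N_0\to[0,\infty)$ which vanishes exactly at $0$. Each site has a rate $g_k=g_{k,N}$, and $\eta_t$ is the Markov chain, already in diffusive scale, with generator
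\[
\cL_Nf(\eta)=N^2\sum_{k\in\T_N}\sum_{j=k\pm1}g_k(\eta(k))\big[f(\eta-e_k+e_j)-f(\eta)\big].
\]
Its empirical measure is $\pi^N_t=N^{-1}\sum_k\eta_t(k)\delta_{k/N}$. We fix a time horizon $T$. All results below remain valid when $N$ runs through a subsequence.

\begin{Cond}\label{cond:rates}
\leavevmode
\begin{enumerate}
\item There is $\kappa\ge1$ such that $g_k(m)\le\kappa g_k(n)$ for all $N$, all $k$ and all $m\le n$.
\item For every $\e>0$ there are positive integers $L=L_N(\e)=o(\log N)$ such that, for large $N$, all $k$ and all $0\le m\le n$,
\begin{equation}\label{window}
\prod_{i=1}^Lg_k(m+i)\le e^{\e L}\prod_{i=1}^Lg_k(n+i).
\end{equation}
\end{enumerate}
\end{Cond}

The condition is unaffected when each $g_k$ is multiplied by its own constant. Nondecreasing rates satisfy it with $\kappa=L=1$. It also holds for $g_k=g/\lambda_{k,N}$ whenever $g\sim\tilde g$ for a nondecreasing rate $\tilde g$. Indeed, the logarithm of the ratio of the two products is then at most $2\sum_{i\le L}\sup_{l\ge i}|\log(g(l)/\tilde g(l))|=o(L)$. Examples are all rates $g(n)\sim n^\alpha$ with $\alpha\ge0$, including $g(n)=1+b/n$ with $b>0$. One may further multiply $g$ by a positive periodic sequence.

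\subsection{Invariant measures}
Let $g$ be a rate with $\inf_{n\ge1}g(n)>0$. Put $g(n)!=g(1)\cdots g(n)$ and $g(0)!=1$, and let $r\in(0,\infty]$ be the radius of convergence of $Z(\phi)=\sum_n\phi^n/g(n)!$. For $0\le\phi<r$ let
\[
\cP_\phi(n)=\frac{\phi^n}{Z(\phi)\,g(n)!},\qquad R(\phi)=\sum_nn\,\cP_\phi(n),
\]
and set $R(\phi)=\infty$ for $\phi\ge r$. The function $R$ is continuous and strictly increasing on $[0,r)$, and is unbounded there if $r=\infty$. Hence
$\Phi(\sigma)=\sup\{\phi\ge0:R(\phi)\le\sigma\}$
is finite, continuous, nondecreasing and at most $r$, and it vanishes only at $\sigma=0$. Moreover,
\begin{equation}\label{inverse}
R(\phi)\le\sigma\ \text{ if }\phi<\Phi(\sigma),\qquad
R(\phi)\ge\sigma\ \text{ if }\phi>\Phi(\sigma),\qquad
R(\Phi(\sigma))=\sigma\ \text{ if }\Phi(\sigma)<r.
\end{equation}
A subscript $k$ marks the objects built from $g_k$. For $\phi<\min_kr_k$, the product of the laws $\cP_{k,\phi}$ is reversible for $\cL_N$.

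\begin{Lem}\label{lem:tail}
Let $\phi>0$, $n\ge0$, $0<\theta<1$ and $C_\theta=\theta/(1-\theta)^2$.
\begin{enumerate}
\item If $g(i)\ge\phi/\theta$ for all $i>n$, then $R(\phi)\le n+C_\theta$.
\item If $g(i)\le\theta\phi$ for all $i\le n$, then $R(\phi)\ge n-C_\theta$.
\end{enumerate}
In particular, if $g(n)\sim n^\alpha$ with $\alpha>0$, then $R(\phi)\sim\phi^{1/\alpha}$ as $\phi\to\infty$.
\end{Lem}

\begin{proof}
In (1) we have $\phi<r$ and $\cP_\phi(n+j)\le\theta^j$. In (2) we may assume $\phi<r$, and then $\cP_\phi(n-j)\le\theta^j$. In both cases use $\sum_jj\theta^j=C_\theta$. For the last claim take $n=\lfloor(1\pm\e)\phi^{1/\alpha}\rfloor$, with $\theta$ depending only on $\e$ and $\alpha$.
\end{proof}

\subsection{Static limit}
The equilibrium mass at fugacity $\phi$ is the $[0,\infty]$-valued measure
\[
\cR^N_\phi=\frac1N\sum_kR_k(\phi)\,\delta_{k/N}.
\]
Our second assumption only limits the presence of fast sites. Call a site $j$ \emph{tame} if $g_j(n+1)\le\kappa(1+g_j(n))$ for all $n\ge0$, where $\kappa$ may be enlarged if necessary.

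\begin{Cond}\label{cond:fast}
\leavevmode
\begin{enumerate}
\item There is $\gamma\in(0,1)$ such that, for large $N$, every block of $\lceil N^{1-\gamma}\rceil$ consecutive sites contains a tame site.
\item For every open arc $I\subset\T$, $\lim_{\phi\to\infty}\liminf_{N\to\infty}\cR^N_\phi(I)=\infty$.
\end{enumerate}
\end{Cond}

Suppose $g_k=g/\lambda_{k,N}$ with $g(n)\sim n^\alpha$, $\alpha\ge0$. Then $R_k(\phi)=R(\lambda_{k,N}\phi)$, and the sites with $\lambda_{k,N}\ge1$ are tame for a suitable $\kappa$. So Condition \ref{cond:fast} holds whenever $\lambda_{k,N}\ge1$ at all but a bounded number of sites.

For $[0,\infty]$-valued Borel measures on $\T$, we write $\nu_N\to\nu$ if $\nu$ is outer regular and
\begin{equation}\label{conv}
\liminf_N\nu_N(U)\ge\nu(U)\ \text{ for open }U,\qquad
\limsup_N\nu_N(F)\le\nu(F)\ \text{ for closed }F.
\end{equation}
For finite measures this is weak convergence. The measure $\infty\,\delta_x$ is infinite on the sets containing $x$ and zero on the others. An inequality between measures ``on $A$'' refers to all Borel subsets of $A$.

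\begin{Def}
Let $Q$ be a countable dense subset of $(0,\infty)$. The rates have \emph{static limit} $(\cR_\phi)_{\phi\in Q}$ if $\cR^N_\phi\to\cR_\phi$ for every $\phi\in Q$.
\end{Def}

\begin{Lem}\label{lem:static}
\leavevmode
\begin{enumerate}
\item Every array of rates has a static limit along a subsequence.
\item If $\nu_N\to\nu$, $\nu'_N\to\nu'$ and $\nu_N\le\nu'_N$ on an open set $I$, then $\nu\le\nu'$ on $I$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) By a diagonal argument it is enough to treat one sequence $\nu_N$, and we may assume that $\nu_N(I)$ converges in $[0,\infty]$ for every open arc $I$ with rational endpoints. Let $S$ be the closed set of points $x$ such that this limit is infinite for all such arcs containing $x$. On $\T\setminus S$ the sequence is locally bounded for large $N$, so a subsequence converges vaguely there to a Radon measure. Extend this measure by giving infinite mass to every set which meets $S$. The extension is outer regular and satisfies \eqref{conv}.

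(2) Let $F$ be closed and $U$ open, with $F\subset U\subset\overline U\subset I$. By \eqref{conv}, $\nu(F)\le\nu(U)\le\nu'(\overline U)$. Outer regularity of $\nu'$ gives $\nu(F)\le\nu'(F)$. The inequality passes to open subsets of $I$ by increasing unions, and then to Borel subsets by outer regularity.
\end{proof}

\subsection{Finitely many defects}\label{sec:finite}
Let $g$ be a rate with $g(n)\sim n^\alpha$, $\alpha\ge0$, and let $R$ be built from $g$. Take a finite index set $J$, distinct points $x_j\in\T$, and numbers $\lambda_j>0$, $\beta_j\in\R$. As in \cite{SX}, put $k_j=\lfloor Nx_j\rfloor$ and
\begin{equation}\label{SXmodel}
g_{k_j}=\frac{g}{\lambda_jN^{\beta_j}}\quad(j\in J),\qquad g_k=g\ \text{ at all other sites}.
\end{equation}
Conditions \ref{cond:rates} and \ref{cond:fast} hold for these rates. The super-slow defects are indexed by $J_s=\{j:\beta_j>\alpha\}$, and $\D_s=\{x_j:j\in J_s\}$. When $\alpha=0$, we define $\psi(x_j)=1/\lambda_j$ if $\beta_j=0$ and $\lambda_j>1$, and $\psi(x)=1$ at all other points.

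\section{Initial measures}\label{sec:initial}

We write $\P_N$ for the law of the process started from a probability measure $\mu^N$ on $\Omega_N$. For general rates we ask only that a profile exists.

\begin{Cond}\label{cond:init}
Under $\mu^N$, the measure $\pi^N_0$ converges weakly, in probability, to a deterministic finite measure $\pi_0$.
\end{Cond}

In the model \eqref{SXmodel}, a super-slow site may hold far more than $N$ particles. We subtract its initial content, and consider the signed measure
\[
\widehat\pi^N_t=\pi^N_t-\frac1N\sum_{j\in J_s}\eta_0(k_j)\,\delta_{k_j/N}.
\]

\begin{Cond}\label{cond:init2}
Under $\mu^N$, the measure $\widehat\pi^N_0$ converges weakly, in probability, to a deterministic finite measure $\pi_0$. For each $j\in J_s$, the initial rate $g_{k_j}(\eta_0(k_j))$ converges in probability to a constant $\phi_j\in[0,\infty)$.
\end{Cond}

Note that $\phi_j=0$ if $\eta_0(k_j)=O(N)$, and also whenever $\alpha=0$. Both conditions allow deterministic configurations and arbitrary singular profiles.

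\section{Results}\label{sec:results}

\subsection{Hydrodynamic limits}
We write $\langle G,\pi\rangle=\int G\,d\pi$.

\begin{Thm}\label{thm:main}
Assume Conditions \ref{cond:rates}, \ref{cond:fast} and \ref{cond:init}, and let the rates have static limit $(\cR_\phi)_{\phi\in Q}$. Then \eqref{pde} has a weak solution $(\pi,u)$ starting from $\pi_0$, and the path $\pi$ is unique. For all $G\in C(\T)$ and $\delta>0$,
\begin{equation}\label{HDL}
\lim_{N\to\infty}\P_N\Big[\sup_{0\le t\le T}\big|\langle G,\pi^N_t\rangle-\langle G,\pi_t\rangle\big|>\delta\Big]=0.
\end{equation}
\end{Thm}

\begin{Thm}\label{thm:finite}
Consider the model \eqref{SXmodel}, with any $\alpha\ge0$, under Condition \ref{cond:init2}. Then \eqref{HDL} holds with $\widehat\pi^N_t$ in place of $\pi^N_t$, where $\pi$ is the unique path starting from $\pi_0$ which, for some $u$, is a weak solution of the following problem:
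\begin{equation}\label{pde2}
\partial_t\pi_t=\partial_{xx}u_t\ \text{ on }\T,\qquad u_t(x_j)=\phi_j\ \text{ for }j\in J_s,
\end{equation}
and, on $\T\setminus\D_s$,
\begin{align}
&\pi_t=R(u_t)\,dx+\sum_{j:\,\beta_j=\alpha}\big(\lambda_ju_t(x_j)\big)^{1/\alpha}\delta_{x_j}
&&\text{if }\alpha>0,\label{rel+}\\
&u_t\le\psi,\qquad\pi_t=R(u_t-)\,dx+\mathfrak m_t
&&\text{if }\alpha=0.\label{rel0}
\end{align}
Here $\mathfrak m_t$ is a nonnegative measure carried by $\{u_t=\psi\}$, and $R(\phi-)$ is the left limit, with $R(0-)=0$.
\end{Thm}

\begin{Def}\label{def:weak}
A pair $(\pi,u)$ is a \emph{weak solution} of either problem if:
\begin{enumerate}
\item $t\mapsto\pi_t$ is a weakly continuous path of finite measures on $[0,T]$. These measures are nonnegative, except that in \eqref{pde2} the atoms at $\D_s$ may have either sign.
\item $u\ge0$, and $u\in L^2([s,T];H^1(\T))$ for every $s>0$.
\item For $0<s<t\le T$ and $G\in C^\infty(\T)$,
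\[
\langle G,\pi_t\rangle-\langle G,\pi_s\rangle=\int_s^t\int_\T G''(x)\,u_{t'}(x)\,dx\,dt'.
\]
\item For almost every $t$, the continuous version of $u_t$ satisfies the remaining relations. In \eqref{pde} they are required for all $\phi\in Q$.
\end{enumerate}
\end{Def}

In Theorem \ref{thm:finite}, the atom $\pi_t(\{x_j\})$, $j\in J_s$, records the net mass gained at the defect. In the bulk, $u=\Phi(\rho)$, where $\rho$ is the density of $\pi$.

\begin{Rmk}
The assumptions of \cite[Theorems 4.1 and 4.2]{SX} imply ours. Their entropy bound, taken relative to the equilibrium of density $c_0$, forces $\phi_j=\Phi(c_0)$ for all $j\in J_s$ \cite[Section 3.1]{SX}. Their empirical measure omits the super-slow sites and agrees with $\widehat\pi^N_t$ elsewhere. Under their domination assumption, the other sites within distance $\delta N$ of a super-slow site have expected mass $O(\delta)$. Their theorems therefore follow from Theorem \ref{thm:finite}.
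\end{Rmk}

\begin{Exam}[Infinitely many condensates]\label{ex:traps}
Let $g(n)\sim n^\alpha$ with $\alpha>0$, and let $W$ be a finite measure on $\T$, singular with respect to $dx$. For $a\ge0$ put
\[
\tau_k=N\,W\big([k/N,(k+1)/N)\big),\qquad g_k=g/(a+\tau_k^\alpha).
\]
By Lemma \ref{lem:tail}, the continuous function $\tau\mapsto R((a+\tau^\alpha)\phi)-R(a\phi)-\tau\phi^{1/\alpha}$ is $o(\tau)$ at infinity, and it vanishes at $0$. Also, $N^{-1}\sum_k\tau_k=W(\T)$ and $\tau_{\lfloor Nx\rfloor}\to0$ for almost every $x$. Hence $\cR_\phi=R(a\phi)\,dx+\phi^{1/\alpha}W$. For $a>0$, Theorem \ref{thm:main} gives
\begin{equation}\label{trapeq}
\partial_t\big(R(au)\,dx+u^{1/\alpha}\,W\big)=\partial_{xx}u.
\end{equation}

Now let $a=0$, and let $W$ be the Stieltjes measure of a stable subordinator of index $\theta\in(0,1)$. This is the trap environment of \cite{JLT}, in which most sites are fast. The events $\{\tau_k\ge1\}$, $k\in\T_N$, are independent and have probability at least $cN^{\theta-1}$. By the Borel--Cantelli lemma, Condition \ref{cond:fast}(1) holds almost surely with $\gamma=\theta/2$. Condition \ref{cond:fast}(2) holds because $W$ charges every arc. So \eqref{trapeq} is the hydrodynamic equation for almost every $W$. For $g(n)=n$ it is the linear equation of \cite{JLT}, up to the unit of time.
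\end{Exam}

\subsection{Remarks on the assumptions}
By Lemma \ref{lem:static}, the existence of a static limit is no restriction along subsequences. One might hope that Condition \ref{cond:rates}(2) could be dropped. It cannot, even for a single defect among independent particles, and its window length has the optimal order.

\begin{Prop}\label{prop:sharp}
There are rates and initial laws which satisfy all hypotheses of Theorem \ref{thm:main}, except that \eqref{window} holds (even with $\e=0$) for a window length $L=O(\log N)$, and for which \eqref{HDL} fails for every weak solution of \eqref{pde}.
\end{Prop}

\begin{proof}
Let $\ell=\lceil3\log_2N\rceil$, and let $g_k(n)=n$ for $k\ne0$. On $\N$, let $g_0$ have period $2\ell$, with value $4$ on $\{1,\dots,\ell\}$ and $1/4$ on $\{\ell+1,\dots,2\ell\}$. Conditions \ref{cond:rates}(1) and \ref{cond:fast} hold, and so does \eqref{window} with $L=2\ell$ and $\e=0$. We have $g_0(n)!\ge1$, with equality at multiples of $2\ell$. Thus $r_0=1$ and $R_0(\phi)\le\sum_nn\phi^n$. The static limit is $\phi\,dx$ for $\phi<1$, and $\phi\,dx+\infty\,\delta_0$ for $\phi>1$.

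Consider the auxiliary system in which $g_0\equiv4$ on $\N$, and let $\mu^N$ be its product equilibrium at fugacity $2$. Under this law $\eta(0)=n$ has probability $2^{-n-1}$, and the other sites are Poisson with mean $2$. Start both systems from $\mu^N$. They can be coupled to agree until $\eta_t(0)$ exceeds $\ell$. By stationarity of the auxiliary system, this happens before time $T$ with probability at most $(1+4N^2T)2^{-\ell}\to0$. Hence $\pi^N_t\to2\,dx$ in probability for every $t$.

The constant path $2\,dx$ does not solve \eqref{pde}. The upper bound in \eqref{pde} and the continuity of $u_t$ would force $u_t\ge2$ everywhere. The lower bound, with $1<\phi<2$, would then give $\pi_t(\{0\})=\infty$.
\end{proof}

The rate $g_0\equiv1$ has the same static limit as this example, and Theorem \ref{thm:main} applies to it. So at window length $\log N$ the static limit no longer determines the evolution. We do not claim that Conditions \ref{cond:rates}(1) and \ref{cond:fast} are optimal, and our argument is restricted to dimension one.

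\section{Proof outline}\label{sec:outline}

In Sections \ref{sec:outline}--\ref{sec:limit} we assume Conditions \ref{cond:rates} and \ref{cond:fast}. We fix $K$ and start from a deterministic configuration in $\Omega_N^K=\{\eta:|\eta|\le KN\}$. Constants $C$ do not depend on $N$ or on this configuration.

\subsection{Stochastic differentials}
For vectors $a,a'\in\R^{\T_N}$ let $\langle a,a'\rangle=N^{-1}\sum_ka(k)a'(k)$, and
\[
\nabla a(k)=N\big(a(k+1)-a(k)\big),\qquad\Delta a(k)=N^2\big(a(k+1)+a(k-1)-2a(k)\big).
\]
If $\langle a,1\rangle=0$, put
\[
\|a\|_{-1}^2=\langle a,(-\Delta)^{-1}a\rangle
=\min_{c\in\R}\frac1N\sum_{k=0}^{N-1}\Big(\frac1N\sum_{j=0}^ka(j)-c\Big)^2.
\]
Two nonnegative vectors with the same mean, at most $K$, are at distance at most $K$ in this norm. Also $\|e_{k+1}-e_k\|_{-1}^2\le N^{-3}$, and $|\langle G(\cdot/N),a\rangle|\le\|G'\|_\infty\|a\|_{-1}$ for smooth $G$.

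Write $\bg(\eta)=(g_k(\eta(k)))_{k\in\T_N}$, so that $\cL_N\eta=\Delta\bg(\eta)$. Expanding the square gives, for every fixed $\sigma$ with $\sum_k\sigma(k)=|\eta|$,
\begin{equation}\label{ito}
\cL_N\|\eta-\sigma\|_{-1}^2\le-2\langle\eta-\sigma,\bg(\eta)\rangle+2\langle1,\bg(\eta)\rangle.
\end{equation}

We compare $\eta_t$ with the solution of the lattice equation
\begin{equation}\label{ode}
\dot\rho_t=\Delta u_t,\qquad u_t(k)=\Phi_k(\rho_t(k)),\qquad\rho_0=\eta_0.
\end{equation}
Extend $\Phi_k$ by zero to negative arguments. Peano's theorem gives a $C^1$ solution. It remains nonnegative and conserves mass, so it is global. Two solutions with the same mass satisfy
\begin{equation}\label{contract}
\frac{d}{dt}\|\rho_t-\rho'_t\|_{-1}^2=-2\langle\rho_t-\rho'_t,u_t-u'_t\rangle\le0,
\end{equation}
so the solution is unique. From \eqref{ito} and \eqref{ode},
\begin{equation}\label{modulated}
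\frac{d}{dt}\E\|\eta_t-\rho_t\|_{-1}^2
\le-\frac2N\sum_k\E\Big[\big(\eta_t(k)-\rho_t(k)\big)\big(g_k(\eta_t(k))-u_t(k)\big)-g_k(\eta_t(k))\Big].
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}
The first two steps show that, for every $\delta>0$,
\begin{equation}\label{approx}
\lim_{N\to\infty}\sup_{\eta_0\in\Omega_N^K}\P\Big[\sup_{t\le T}\|\eta_t-\rho_t\|_{-1}>\delta\Big]=0.
\end{equation}

\step1 Fix $t_0\in(0,T)$ and $\e\in(0,1/10]$. By Lemma \ref{lem:energy}(3), $u_t(k)\le C/t_0$ for $t\ge t_0$. Apply Lemma \ref{lem:site} to each summand in \eqref{modulated}, with $\sigma=\rho_t(k)$ and with $p$ the law of $\eta_t(k)$. Integrate in time and use Lemma \ref{lem:logconvex}. For $t_0\le t\le T$ we get
\[
\E\|\eta_t-\rho_t\|_{-1}^2\le\E\|\eta_{t_0}-\rho_{t_0}\|_{-1}^2+C(t_0)\,\e
+C(t_0,\e)\,\kappa^{2L_N(\e)}N^{-\gamma/4}\sqrt{\log N}.
\]
The last term tends to zero, since $L_N(\e)=o(\log N)$. By Lemma \ref{lem:energy}(2) and $\rho_0=\eta_0$, the quantity $\sup_{t\le t_0}\E\|\eta_t-\rho_t\|^2_{-1}$ is small when $t_0$ is small and $N$ is large. Let $N\to\infty$, then $\e\to0$, then $t_0\to0$. This shows that $\sup_{t\le T}\E\|\eta_t-\rho_t\|_{-1}^2\to0$, uniformly over $\Omega_N^K$. The same holds with $2T$ in place of $T$.

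\step2 By Lemma \ref{lem:energy}(2) and \eqref{contract}, we can choose $h\in(0,T)$ so that the following holds for large $N$, all $\eta_0\in\Omega^K_N$, all $s\le h$ and all $t\ge0$:
\[
\P\big[\|\eta_s-\eta_0\|_{-1}\le\delta/4\big]\ge\tfrac12,\qquad\|\rho_{t+s}-\rho_t\|_{-1}\le\delta/4.
\]
Apply the strong Markov property at the first time when $\|\eta_t-\rho_t\|_{-1}>\delta$, and run the process until the next multiple of $h$. The probability in \eqref{approx} is then seen to be at most
\[
2\sum_{0\le i\le 2T/h}\P\big[\|\eta_{ih}-\rho_{ih}\|_{-1}\ge\delta/2\big],
\]
which vanishes by Step 1.

\step3 Let the initial configurations be deterministic, with $\pi^N_0\to\pi_0$. They lie in $\Omega^K_N$ for some $K$. By Lemma \ref{lem:limit} and Theorem \ref{thm:unique}, the measures $N^{-1}\sum_k\rho_t(k)\delta_{k/N}$ converge, uniformly on $[0,T]$, to the unique weak solution of \eqref{pde}. Together with \eqref{approx}, this proves \eqref{HDL} for smooth $G$. The bound on the mass extends it to continuous $G$.

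For random initial data, Skorokhod's representation lets us assume that $\pi^N_0\to\pi_0$ almost surely. We then condition on $\eta_0$ and use bounded convergence. \qed

\section{Energy estimates}\label{sec:energy}

We will use the following elementary inequality twice:
\begin{equation}\label{young}
\sigma g_k(n)\le2n\,g_k(n)+2\kappa\phi\,\sigma
\qquad\text{if }0\le\sigma\le R_k(\phi),\ \sigma<\infty,\ \phi>0,\ n\ge0.
\end{equation}
It is clear if $g_k(n)\le2\kappa\phi$. Otherwise $n\ge1$ and $g_k(i)\ge2\phi$ for all $i\ge n$. Lemma \ref{lem:tail}(1), with $\theta=1/2$, then gives $\sigma\le n+1\le2n$.

\begin{Lem}\label{lem:energy}
The following hold uniformly over $\eta_0\in\Omega^K_N$.
\begin{enumerate}
\item For large $N$, $\int_0^T\E\langle\eta_t,\bg(\eta_t)\rangle\,dt\le C$ and $\int_0^T\langle\rho_t,u_t\rangle\,dt\le C$.
\item $\lim_{h\to0}\limsup_N\sup_{\eta_0}\sup_{t\le h}\big(\E\|\eta_t-\eta_0\|_{-1}^2+\|\rho_t-\rho_0\|_{-1}^2\big)=0$.
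\item For large $N$ and $0<t\le T$, $\langle\nabla u_t,\nabla u_t\rangle^{1/2}+\max_ku_t(k)\le C/t$.
\end{enumerate}
\end{Lem}

\begin{proof}
\step1 Let $Y$ be the first integral in (1). It is finite because the chain lives on a finite set. Put $w_t=\int_0^t\E\bg(\eta_s)\,ds$. Use \eqref{ito} first with $\sigma\equiv|\eta_0|/N$, and then with $\sigma=\eta_0$. This gives
\begin{equation}\label{twobounds}
2Y\le K^2+2(K+1)\max_kw_T(k),\qquad
\E\|\eta_t-\eta_0\|_{-1}^2\le2(K+1)\max_kw_t(k).
\end{equation}

\step2 Since $\Delta w_t=\E\eta_t-\eta_0$, the vector $\nabla w_t$ has oscillation at most $K$. It has mean zero, so $|\nabla w_t|\le K$.

Fix $M,\delta>0$, and cover $\T$ by finitely many open arcs of length at most $\delta$. By Condition \ref{cond:fast}(2), there is $\phi=\phi(M,\delta)$ such that $\cR^N_\phi(I)\ge M$ for each of these arcs $I$ and all large $N$. Choose $\sigma$ supported on $\{k:k/N\in I\}$, with $0\le\sigma(k)\le R_k(\phi)$ and $\langle\sigma,1\rangle=M$. By \eqref{young},
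\[
M\min_{k/N\in I}w_t(k)\le\langle\sigma,w_t\rangle\le2Y+2\kappa\phi Mt.
\]
Therefore, for $t\le T$,
\begin{equation}\label{wbound}
\max_kw_t(k)\le K\delta+\frac{2Y}M+2\kappa\,\phi(M,\delta)\,t.
\end{equation}
Taking $\delta=1$ and $M=4(K+1)$, the first bound in \eqref{twobounds} yields $Y\le C$. Next take $\delta$ small, $M$ large, and then $t$ small. The second bound in \eqref{twobounds} yields (2) for the process.

\step3 The same argument applies to \eqref{ode}, with $w_t=\int_0^tu_s\,ds$. In place of \eqref{ito} we have $\frac d{dt}\|\rho_t-\sigma\|_{-1}^2=-2\langle\rho_t-\sigma,u_t\rangle$. In place of \eqref{young} we have $\sigma(k)u_t(k)\le\rho_t(k)u_t(k)+\phi\sigma(k)$, which follows from \eqref{inverse}. This completes (1) and (2).

\step4 By \eqref{contract}, $\|\rho_{t+h}-\rho_t\|_{-1}$ is nonincreasing in $t$. Hence so is $\|\dot\rho_t\|_{-1}^2=\langle\nabla u_t,\nabla u_t\rangle$. The quantity $\mathcal F_t=N^{-1}\sum_k\int_0^{\rho_t(k)}\Phi_k$ satisfies $0\le\mathcal F_t\le\langle\rho_t,u_t\rangle$ and $\dot{\mathcal F}_t=-\langle\nabla u_t,\nabla u_t\rangle$. So, for $s<t$,
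\[
(t-s)\langle\nabla u_t,\nabla u_t\rangle\le\mathcal F_s\le\langle\rho_s,u_s\rangle.
\]
Integrating over $s\in(0,t)$ and using (1) gives the gradient bound in (3). Finally, choose $\phi$ with $\cR^N_\phi(\T)>K$ for large $N$. By \eqref{inverse} we must have $\min_ku_t(k)\le\phi$, and the bound on the maximum follows.
\end{proof}

\section{Local equilibrium at every site}\label{sec:local}

For finitely supported $f:\Omega_N\to\R$ define
\[
a_jf(\xi)=\sqrt{g_j(\xi(j)+1)}\,f(\xi+e_j),\qquad
a_j^*f(\xi)=\sqrt{g_j(\xi(j))}\,f(\xi-e_j).
\]
These operators are adjoint for the counting measure, whose scalar product and norm we denote by $(\cdot,\cdot)$ and $\|\cdot\|$. If $i\ne j$, then $a_i$ commutes with $a_j^*$. The products $a_j^*a_j$ and $a_ja_j^*$ are multiplication by $g_j(\xi(j))$ and $g_j(\xi(j)+1)$, respectively.

Let $\mu_t$ be the law of $\eta_t$, and put
\[
f_t=\sqrt{\mu_t},\qquad h_t(\xi)=\sum_{j\in\T_N}\big(a_jf_t(\xi)-a_{j+1}f_t(\xi)\big)^2,\qquad\cD_t=\sum_\xi h_t(\xi).
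\]
The function $h_t$ is supported on configurations with $|\eta_0|-1$ particles.

\subsection{Entropy production}
The rates may be extremely small, so we measure entropy against a slightly perturbed equilibrium.

\begin{Lem}\label{lem:entropy}
For $t_0\in(0,T)$ and large $N$, $\int_{t_0}^T\cD_t\,dt\le C(t_0)N^{-1}\log N$.
\end{Lem}

\begin{proof}
Let $\tilde g_k(n)=g_k(n)+N^{-2}$ for $n\ge1$. Define
\[
U(\eta)=\sum_k\log\tilde g_k(\eta(k))!,\qquad H(t)=\sum_\eta\mu_t(\eta)\big(\log\mu_t(\eta)+U(\eta)\big).
\]
The sum runs over the configurations with $|\eta_0|$ particles. There are at most $2^{(K+1)N}$ of them, and $\mu_t$ is positive on all of them for $t>0$.

Put $\nu_k(\xi)=g_k(\xi(k)+1)\mu_t(\xi+e_k)=(a_kf_t(\xi))^2$, and define $\tilde\nu_k\ge\nu_k$ in the same way from $\tilde g_k$. Then $\sum_\xi(\tilde\nu_k-\nu_k)\le N^{-2}$. Using $\log x\le2(\sqrt x-1)$,
\begin{align*}
H'(t)&=N^2\sum_k\sum_{j=k\pm1}\sum_\xi\nu_k\log\frac{\tilde\nu_j}{\tilde\nu_k}
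\le2N^2\sum_k\sum_{j=k\pm1}\sum_\xi\big(\sqrt{\tilde\nu_k\tilde\nu_j}-\nu_k\big)\\
&\le-2N^2\sum_k\big\|\sqrt{\tilde\nu_k}-\sqrt{\tilde\nu_{k+1}}\big\|^2+4N.
\end{align*}
Since $\|\sqrt{\tilde\nu_k}-\sqrt{\nu_k}\|^2\le N^{-2}$, it follows that $\cD_t\le-\frac32N^{-2}H'(t)+12N^{-1}$.

We have $U\ge-2KN\log N$, so $H(T)\ge-CN\log N$. By Condition \ref{cond:rates}(1),
\[
U(\eta)\le\sum_k\eta(k)\log\big(1+\kappa g_k(\eta(k))\big)\le\kappa N\langle\eta,\bg(\eta)\rangle.
\]
Lemma \ref{lem:energy}(1) therefore provides $s\in(0,t_0)$ with $H(s)\le CN/t_0$. Integrating over $[s,T]$ finishes the proof.
\end{proof}

\subsection{Approximate log-convexity}
Given a rate $g$ and a probability $p$ on $\N_0$, set
\begin{equation}\label{chi}
q(n)=g(n+1)p(n+1),\qquad
\chi(n)=\Big(\sqrt{q(n)p(n+1)}-\sqrt{p(n)q(n+1)}\Big)^+.
\end{equation}
The function $\chi$ vanishes when $p(n)g(n)!$ is log-convex, in particular for mixtures of the laws $\cP_\phi$. Let $\chi_{k,t}$ correspond to the rate $g_k$ and the law of $\eta_t(k)$.

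\begin{Lem}\label{lem:logconvex}
For $t_0\in(0,T)$ and large $N$,
\[
\int_{t_0}^T\frac1N\sum_k\sum_{n\ge0}\big(n+1+\rho_t(k)\big)\chi_{k,t}(n)\,dt\le C(t_0)N^{-\gamma/4}\sqrt{\log N}.
\]
\end{Lem}

\begin{proof}
Let $\ell=\lfloor N^{\gamma/2}\rfloor$ and $D=\ell\lceil N^{1-\gamma}\rceil\le2N^{1-\gamma/2}$. Take $N$ so large that $\ell\ge\kappa$ and $D<N$.

\step1 Fix $k$ and $t$. By Condition \ref{cond:fast}(1), there is a set $S$ of $\ell$ tame sites among $k+1,\dots,k+D$. Put $b=\ell^{-1}\sum_{j\in S}a_j$. By the commutation relations and tameness, for every finitely supported $f$,
\begin{equation}\label{normal}
\|b^*f\|^2=\|bf\|^2+\frac1{\ell^2}\sum_{j\in S}\big(f,(a_ja_j^*-a_j^*a_j)f\big)
\le\|bf\|^2+\frac\kappa{\ell^2}\sum_{j\in S}\big(\|f\|^2+\|a_jf\|^2\big).
\end{equation}
The same holds for functions of the coordinates other than $k$.

Let $f^n$ be the function of these coordinates obtained from $f_t$ by fixing $\xi(k)=n$. Let $p$ be the law of $\eta_t(k)$, and let $q$ be as in \eqref{chi} with $g=g_k$. Then $\|f^n\|^2=p(n)$. The corresponding slice of $a_kf_t$ is $\sqrt{g_k(n+1)}\,f^{n+1}$, which has squared norm $q(n)$. For $j\in S$, the slice of $a_jf_t$ is $a_jf^n$.

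Write $h_k(n)=\sum_{\xi:\,\xi(k)=n}h_t(\xi)$. Telescoping from $k$ to $j$ and using Cauchy--Schwarz,
\begin{equation}\label{telescope}
\big\|a_jf^n-\sqrt{g_k(n+1)}\,f^{n+1}\big\|\le\sqrt{Dh_k(n)},\qquad j\in S.
\end{equation}
By averaging, \eqref{telescope} also holds with $b$ in place of $a_j$. Combining this with \eqref{normal}, we obtain $\|b^*f^n\|\le\sqrt{q(n)}+\zeta(n)$, where
\[
\zeta(n)=2\sqrt{Dh_k(n)}+\sqrt{\kappa/\ell}\,\big(\sqrt{p(n)}+\sqrt{q(n)}\big).
\]

\step2 By \eqref{telescope} for $b$,
\begin{align*}
\sqrt{q(n)p(n+1)}=\big(\sqrt{g_k(n+1)}\,f^{n+1},f^{n+1}\big)
&\le(bf^n,f^{n+1})+\zeta(n)\sqrt{p(n+1)}\\
&=(f^n,b^*f^{n+1})+\zeta(n)\sqrt{p(n+1)}\\
&\le\sqrt{p(n)}\big(\sqrt{q(n+1)}+\zeta(n+1)\big)+\zeta(n)\sqrt{p(n+1)}.
\end{align*}
Hence $\chi_{k,t}(n)\le\sqrt{p(n)}\,\zeta(n+1)+\sqrt{p(n+1)}\,\zeta(n)$.

\step3 We now restore the index $k$, and put $\omega_k(n)=n+1+\rho_t(k)$, which increases with $n$. Conservation of mass gives
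\begin{gather*}
\frac1N\sum_{k,n}\omega_k(n)p_k(n)\le2K+1,\qquad
\frac1N\sum_{k,n}\omega_k(n)h_k(n)=\sum_\xi h_t(\xi)\langle\xi+1+\rho_t,1\rangle\le(2K+1)\cD_t.
\end{gather*}
Furthermore, $N^{-1}\sum_{k,n}\omega_k(n)q_k(n)=\E\langle\eta_t+\rho_t,\bg(\eta_t)\rangle$. For $t\ge t_0$, Lemma \ref{lem:energy}(3) and \eqref{inverse} show that $\rho_t(k)\le R_k(\phi)$ with $\phi=1+C/t_0$. By \eqref{young} and Lemma \ref{lem:energy}(1), the last expectation has integral at most $C(t_0)$ over $[t_0,T]$.

Apply Cauchy--Schwarz in $(t,k,n)$ to the bound of Step 2. The left side of the lemma is at most
\[
C(t_0)\Big(D\int_{t_0}^T\cD_t\,dt+\frac1\ell\Big)^{1/2},
\]
and Lemma \ref{lem:entropy} concludes the proof.
\end{proof}

\section{A single-site inequality}\label{sec:site}

This section is deterministic. It is the only place where \eqref{window} is used.

\begin{Lem}\label{lem:site}
Let $0<\e\le1/10$. Let $g$ be a rate which satisfies $g(m)\le\kappa g(n)$ for $m\le n$, and also \eqref{window} for this $\e$ and some $L$. Let $\sigma\ge0$ and $v=\Phi(\sigma)$. For every finitely supported probability $p$ on $\N_0$,
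\[
\sum_n\big[(n-\sigma)(g(n)-v)-g(n)\big]p(n)
\ge-10\e v\sum_n(n+\sigma)p(n)-C\kappa^{2L}\sqrt v\sum_n(n+1+\sigma)\chi(n),
\]
where $C$ depends only on $\e$ and $\kappa$.
\end{Lem}

\begin{proof}
If $v=0$, then $\sigma=0$ and the left side is nonnegative. Otherwise we replace $g$ by $g/v$ and assume $v=1$. Then $r\ge1$, and $R(\phi)\le\sigma$ for $\phi<1$. If $r>1$, then $R(1)=\sigma$. The left side equals $\sum_n(n-\sigma)(q(n)-p(n))$.

\step1 By \eqref{chi},
\[
q(n)=\sqrt{g(n+1)}\sqrt{q(n)p(n+1)}\le\sqrt{p(n)g(n+1)q(n+1)}+\sqrt{g(n+1)}\,\chi(n).
\]
Multiply by $2\phi$ and use the arithmetic--geometric mean inequality. For $d^\phi=q-\phi p$ we find
\[
\phi\,d^\phi(n)\le g(n+1)\,d^\phi(n+1)+2\phi\sqrt{g(n+1)}\,\chi(n).
\]
Let $\phi_\pm=e^{\pm5\e}\le2$. Let $d_+$ be the positive part of $d^{\phi_+}$, and $d_-$ the negative part of $d^{\phi_-}$. With $\bar\chi(n)=4\sqrt{g(n+1)}\,\chi(n)$, the last inequality implies
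\begin{equation}\label{dpm}
\phi_+d_+(n)-g(n+1)d_+(n+1)\le\bar\chi(n),\qquad
g(n+1)d_-(n+1)-\phi_-d_-(n)\le\bar\chi(n).
\end{equation}
Also $|q-p-d_++d_-|\le10\e p$. It remains to bound $\sum_n(\sigma-n)d_+(n)$ and $\sum_n(n-\sigma)d_-(n)$ from above.

\step2 Define
\[
B_\phi(n)=\sum_{i=0}^n(\sigma-i)\,\phi^{i-n-1}\frac{g(n)!}{g(i)!}\quad(\phi>0),\qquad
A_\phi(n)=\sum_{i>n}(i-\sigma)\,\phi^{i-n-1}\frac{g(n)!}{g(i)!}\quad(0<\phi<r).
\]
Both solve the equation
\begin{equation}\label{stein}
\phi F(n)-g(n)F(n-1)=\sigma-n,\qquad n\ge1,
\end{equation}
and $\phi B_\phi(0)=\sigma$. The difference $B_\phi-A_\phi$ is a positive multiple of $\sigma-R(\phi)$. Thus
\begin{equation}\label{AB}
A_\phi\le B_\phi\ \text{ for }\phi<1,\qquad A_1=B_1\ \text{ if }r>1.
\end{equation}

We claim that $B_\phi^+(n)$ is nonincreasing in $\phi$, and that $A_\phi^+(n)$ is nondecreasing. Let $\phi'<\phi$ and $\theta=(\phi/\phi')^{\sigma-n-1}$. For every $i$ we have $(\sigma-i)\phi^{i-n-1}\le\theta(\sigma-i)(\phi')^{i-n-1}$. Hence $B_\phi(n)\le\theta B_{\phi'}(n)$ and $A_\phi(n)\ge\theta A_{\phi'}(n)$. This proves the claim for $B$ when $\sigma\le n+1$, and for $A$ when $\sigma\ge n+1$. In the remaining cases each term of the sum is nonnegative and monotone in the claimed direction.

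Put $F_+=B_{\phi_+}^+$ and $F_-=A_{\phi_-}^+$, with $F_\pm(-1)=0$. Then, for all $n\ge0$,
\begin{equation}\label{supersub}
\phi_+F_+(n)-g(n)F_+(n-1)\ge\sigma-n,\qquad
\phi_-F_-(n)-g(n)F_-(n-1)\le\sigma-n.
\end{equation}
The first inequality follows from \eqref{stein}, or from $\phi_+B_{\phi_+}(0)=\sigma$, unless $B_{\phi_+}(n-1)<0$. In that case $n>\sigma$, and it is trivial. The second follows from \eqref{stein}, or from \eqref{AB} when $n=0$, unless $A_{\phi_-}(n)<0$. In that case $n<\sigma$, and it is trivial.

Multiply the inequalities \eqref{supersub} by $d_+(n)$ and $d_-(n)$, sum by parts, and use \eqref{dpm}:
\[
\sum_n(\sigma-n)d_+(n)\le\sum_nF_+(n)\bar\chi(n),\qquad
\sum_n(n-\sigma)d_-(n)\le\sum_nF_-(n)\bar\chi(n).
\]
The lemma is thus reduced to the estimate
\begin{equation}\label{Fbound}
\sqrt{g(n+1)}\,F_\pm(n)\le C\kappa^{2L}(n+1+\sigma).
\end{equation}

\step3 For every $\phi>0$ and $n\ge0$, at least one of the following holds:
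\begin{enumerate}
\item[(i)] $g(n)!/g(i)!\le\kappa^{2L}(e^{3\e}\phi)^{n-i}$ for all $i\le n$;
\item[(ii)] $g(i)!/g(n)!\ge\kappa^{-2L}(e^{\e}\phi)^{i-n}$ for all $i\ge n$.
\end{enumerate}
To see this, let $\phi_*=e^{2\e}\phi$ and $\Pi=g(n+1)\cdots g(n+L)$. We split each product into windows of length $L$ and fewer than $L$ remaining factors.

If $g(n+1)\le\phi_*/\kappa$, then $g(l)\le\phi_*$ for $l\le n$, and (i) holds. If $\Pi\le\phi_*^L$, then each window to the left of $n$ contributes at most $(e^\e\phi_*)^L$ by \eqref{window}. Also $g(l)\le\kappa\phi_*$ for $l\le n$, so again (i) holds. In the remaining case, each window to the right of $n$ contributes at least $(e^{-\e}\phi_*)^L$, and $g(l)\ge\phi_*/\kappa^2$ for $l>n$. This gives (ii).

Now let $\phi\in[1/2,1]$, and sum geometric series. In case (i), $B_{e^{4\e}\phi}(n)\le C\kappa^{2L}\sigma$. In case (ii), $\phi<r$ and $A_\phi(n)\le C\kappa^{2L}(n+1)$.

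\step4 For $F_+$, take $\phi=1$ in Step 3. In case (i) use $F_+\le B^+_{e^{4\e}}$. In case (ii) use $F_+\le B_1^+=A_1^+$. For $F_-$, take $\phi=\phi_-$. In case (i) use $F_-\le A^+_{e^{-\e}}\le B^+_{e^{-\e}}$, while case (ii) applies directly. In all cases $F_\pm(n)\le C\kappa^{2L}(n+1+\sigma)$. This proves \eqref{Fbound} when $g(n+1)\le2\kappa$.

If $g(n+1)>2\kappa$, then $g(l)\ge2$ for all $l>n$. So $r>1$, and
\[
F_\pm(n)\le A_1^+(n)\le\frac1{g(n+1)}\sum_{i\ge1}(n+i)2^{1-i}=\frac{2n+4}{g(n+1)}.
\]
This gives \eqref{Fbound} in the remaining case.
\end{proof}

\section{Properties of limit measures}\label{sec:limit}

Let $\rho^N$, $u^N$ solve \eqref{ode}, and put $\bar\pi^N_t=N^{-1}\sum_k\rho^N_t(k)\delta_{k/N}$. We regard $u^N_t$ as a function on $\T$ by linear interpolation.

\begin{Lem}\label{lem:limit}
Suppose that the rates have static limit $(\cR_\phi)_{\phi\in Q}$ and that $\bar\pi^N_0\to\pi_0$. Every subsequence has a further subsequence along which $\bar\pi^N$ converges weakly, uniformly on $[0,T]$, to a path $\pi$ which, for some $u$, is a weak solution of \eqref{pde} starting from $\pi_0$.
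\end{Lem}

\begin{proof}
\step1 By Lemma \ref{lem:energy}(2) and \eqref{contract}, the functions $t\mapsto\langle G,\bar\pi^N_t\rangle$ are asymptotically equicontinuous for each smooth $G$. The masses are bounded. So a subsequence converges uniformly to a weakly continuous path $\pi$ which starts from $\pi_0$.

By Lemma \ref{lem:energy}(3), $\|u^N_t\|_{H^1}\le C/t$. We may thus assume that $u^N$ converges weakly in $L^2([s,T];H^1(\T))$, for every $s>0$, to some $u\ge0$. Summing \eqref{ode} against $G$ and passing to the limit gives Definition \ref{def:weak}(3).

\step2 For each $t>0$ the functions $u^N_t$ are bounded and equicontinuous. Hence $\underline u_t=\liminf_Nu^N_t$ and $\overline u_t=\limsup_Nu^N_t$ are continuous on $\T$. Fatou's lemma, applied against nonnegative test functions, shows that $\underline u\le u\le\overline u$ almost everywhere. By continuity in space, for almost every $t$ these inequalities hold at all points of $\T$. Fix such a $t$, and $\phi\in Q$.

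Suppose $u_t(x)>\phi$. Then $\overline u_t(x)>\phi$. By equicontinuity, there are an open arc $I\ni x$ and a subsequence along which $u^N_t>\phi$ on $I$. By \eqref{inverse}, $\bar\pi^N_t\ge\cR^N_\phi$ on $I$ along this subsequence. Lemma \ref{lem:static}(2) gives $\pi_t\ge\cR_\phi$ on $I$. Countably many such arcs cover $\{u_t>\phi\}$, so $\pi_t\ge\cR_\phi$ on this set.

The same argument with $\underline u_t$ shows that $\pi_t\le\cR_\phi$ on $\{u_t<\phi\}$.
\end{proof}

\section{Behavior at super-slow sites}\label{sec:boundary}

To prove Theorem \ref{thm:finite}, we remove all but $MN$ particles from each heavily loaded site and shift its rate accordingly. This leaves the dynamics unchanged until the site is emptied. Theorem \ref{thm:main} controls the mass in a macroscopic neighborhood of the site. The next lemma shows that this mass stays on the site itself.

\subsection{The condensate stays at the defect}
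Fix a site $k$, and let $W_i(t)=\sum_{|l|<i}\eta_t(k+l)$ for $i\ge1$. In particular $W_1(t)=\eta_t(k)$.

\begin{Lem}\label{lem:stay}
Let $\ell_0\le N/4$ be a power of $2$, and let $\bar\phi>0$ and $n_0\ge1$. Suppose that $g_k(n)\le\bar\phi$ for all $n\le|\eta_0|$, and that $g_{k+l}(n)\ge3\bar\phi$ whenever $1\le|l|\le\ell_0$ and $n\ge n_0$. Then, for every $S\le\eta_0(k)$,
\[
\P\Big[\min_{t\le T}W_{\ell_0+1}(t)\ge S,\ \ \min_{t\le T}\eta_t(k)<S-7\sqrt{N\ell_0}\Big]\le C\,\frac{\ell_0}N,
\]
where $C$ depends only on $\bar\phi$, $n_0$ and $T$.
\end{Lem}

\begin{proof}
\step1 Fix $1\le\ell\le\ell_0$ and $S'\le\eta_0(k)$. Put
\[
X_i=S'-W_i,\qquad f(x)=(x^+)^6,\qquad\partial f(x)=f(x+1)-f(x),\qquad V=\sum_{i=1}^\ell f(X_i).
\]
Then $V=0$ at time $0$. For $i\ge1$ let $m_i=X_i-X_{i+1}=\eta(k+i)+\eta(k-i)$, and let $z_i$ be the sum of the rates at the two sites $k\pm i$. Let $z_0=2g_k(\eta(k))\le2\bar\phi$. The variable $X_i$ increases by one at rate $N^2z_{i-1}$, and decreases by one at rate $N^2z_i$.

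As long as $W_{\ell+1}\ge S'+1$, we have $\partial f(X_{\ell+1})=0$, and so
\[
N^{-2}\cL_NV=z_0\,\partial f(X_1)-\sum_{i=1}^\ell z_ic_i,\qquad c_i=\partial f(X_i-1)-\partial f(X_{i+1}).
\]
If $z_i>0$, then $m_i\ge1$, and $c_i\ge0$ by convexity of $f$. If $m_i\ge2n_0$, then $z_i\ge3\bar\phi$. The second differences of $f$ at points $x\le X_1$ are at most $\Theta=30(X_1^++1)^4$. Therefore
\[
\partial f(X_1)=\sum_{i=1}^\ell\big[\partial f(X_i)-\partial f(X_{i+1})\big]\le\sum_{i\le\ell:\,m_i\ge2n_0}c_i+2n_0\ell\,\Theta.
\]
Since $\partial f(x)\ge(x^+)^5$, we conclude that
\[
N^{-2}\cL_NV\le\bar\phi\big(-\partial f(X_1)+6n_0\ell\,\Theta\big)\le C\ell^5.
\]

\step2 If $W_{\lfloor\ell/2\rfloor+1}<S'-\sqrt{N\ell}$, then $V\ge\frac\ell2(N\ell)^3$. By Step 1 and optional stopping,
\[
\P\Big[\min_{t\le T}W_{\ell+1}\ge S'+1,\ \ \min_{t\le T}W_{\lfloor\ell/2\rfloor+1}<S'-\sqrt{N\ell}\Big]
\le\frac{CN^2\ell^5}{N^3\ell^4}=C\,\frac\ell N.
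\]
Apply this successively to $\ell=\ell_0,\ell_0/2,\dots,1$, beginning with $S'=S-1$. The level drops in total by $\sum_\ell(1+\sqrt{N\ell})\le7\sqrt{N\ell_0}$, and the probabilities add up to at most $C\ell_0/N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:finite}}
As in Section \ref{sec:outline}, we may take the initial configurations to be deterministic. By Theorem \ref{thm:unique}, it is enough to prove convergence to a weak solution along a further subsequence of any given subsequence. So we assume that $\eta_0(k_j)/N$ converges in $[0,\infty]$ for each $j\in J_s$. Let $J_\infty$ be the set of those $j$ for which the limit is infinite.

\step1 Fix an integer $M\ge2$. For $j\in J_\infty$ let $s_j=\eta_0(k_j)-MN$. Define a process $\tilde\eta_t$ by
\[
\tilde\eta_0(k_j)=MN,\qquad\tilde g_{k_j}(n)=g_{k_j}(n+s_j)\quad(n\ge1,\ j\in J_\infty),
\]
with no change at the other sites. We can couple so that $\tilde\eta_t=\eta_t-\sum_{j\in J_\infty}s_je_{k_j}$ until one of these sites is emptied. The new rates satisfy Conditions \ref{cond:rates} and \ref{cond:fast}. The new initial profile is $\tilde\pi_0=\pi_0+\sum_{j\in J_s}m_j\delta_{x_j}$, where $m_j=\lim\tilde\eta_0(k_j)/N$.

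For $j\in J_s$ and every fixed $A$, we have
\[
\sup_{1\le n\le AN}|\tilde g_{k_j}(n)-\phi_j|\to0,\qquad\liminf_N\inf_{n\ge1}\tilde g_{k_j}(n)\ge\phi_j.
\]
For $j\in J_\infty$ this holds because $s_j\sim\eta_0(k_j)\gg N$ and $g(n)\sim n^\alpha$. For the other $j\in J_s$ it holds because $\phi_j=0$ and $\beta_j>\alpha$. By Lemma \ref{lem:tail}, the equilibrium occupation of $k_j$ is bounded when $\phi<\phi_j$, and is much larger than $N$ when $\phi>\phi_j$.

Let $Q$ avoid the numbers $1$, $\phi_j$ and $1/\lambda_j$. By Lemma \ref{lem:tail} again, the new rates have static limit
\[
\cR_\phi=R(\phi)\,dx+\sum_{j\in J_s:\,\phi_j<\phi}\infty\,\delta_{x_j}+
\begin{cases}
\sum_{j:\,\beta_j=\alpha}(\lambda_j\phi)^{1/\alpha}\delta_{x_j}&\text{if }\alpha>0,\\[2pt]
\sum_{j:\,\psi(x_j)<\phi}\infty\,\delta_{x_j}&\text{if }\alpha=0,\ \phi<1.
\end{cases}
\]
If $\alpha=0$ and $\phi>1$, then $\cR_\phi$ is infinite on every nonempty set.

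By Theorem \ref{thm:main}, the empirical measure of $\tilde\eta$ converges to a weak solution $(\tilde\pi,u)$ of \eqref{pde}. Since $\tilde\pi_t$ is finite, the lower bound in \eqref{pde} forces $u_t(x_j)\le\phi_j$ for $j\in J_s$, and $u_t\le\psi$ if $\alpha=0$. On $\{\phi'<u_t<\phi\}$ we have $\cR_{\phi'}\le\tilde\pi_t\le\cR_\phi$, and the upper bound holds on all of $\{u_t<\phi\}$. As $Q$ is dense and $R$ is continuous on $[0,r)$, we obtain \eqref{rel+} or \eqref{rel0} for $\tilde\pi_t$ on $\T\setminus\D_s$. If $J_\infty$ is empty, then all $\phi_j$ vanish and the proof is complete. From now on assume that it is not.

\step2 We bound the flux independently of $M$. For $0<s<t\le T$ let $w=\int_s^tu_{t'}\,dt'$. Then $w''=\tilde\pi_t-\tilde\pi_s\ge-\tilde\pi_s$, and $w\le T\max_j\phi_j$ on $\D_s$. Let $I$ be a component of $\T\setminus\D_s$, with Dirichlet Green function $\mathcal G_I\le1$. By the maximum principle,
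\[
w(x)\le T\max_j\phi_j+\langle\mathcal G_I(x,\cdot),\tilde\pi_s\rangle,\qquad x\in I.
\]
The function $\mathcal G_I(x,\cdot)$, extended by zero, is continuous on $\T$ and vanishes on $\D_s$. Letting $s\to0$ gives
\begin{equation}\label{flux}
\int_0^tu_{t'}(x)\,dt'\le T\max_j\phi_j+\pi_0(\T),\qquad x\in\T.
\end{equation}

Let $\delta\in(0,1/49)$ be less than half the distance between any two defects. For $j\in J_\infty$ choose a smooth $G_j$ with $0\le G_j\le1$ and $G_j(x_j)=1$, supported within distance $\delta/3$ of $x_j$. By \eqref{flux} and the weak equation,
\[
\min_{t\le T}\langle G_j,\tilde\pi_t\rangle\ge M-C_\delta,
\]
where $C_\delta$ does not depend on $M$. We now fix $M\ge C_\delta+3$.

\step3 Apply Lemma \ref{lem:stay} to $\tilde\eta$ at each site $k_j$, $j\in J_\infty$, with $S=2N$ and with $\ell_0$ the power of $2$ in $(\delta N/2,\delta N]$. If $\alpha>0$, take $\bar\phi=1+\max_j\phi_j$ and $n_0$ large. If $\alpha=0$, take $\bar\phi=\frac13\inf_{n\ge1}g(n)$ and $n_0=1$. These choices do not depend on $M$ or $\delta$, and the hypotheses of the lemma hold for large $N$.

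By Step 2 and Theorem \ref{thm:main}, $\min_{t\le T}W_{\ell_0+1}(t)\ge2N$ with probability tending to one. Since $7\sqrt\delta<1$,
\begin{equation}\label{full}
\liminf_N\P\big[\tilde\eta_t(k_j)\ge N\text{ for all }t\le T\text{ and }j\in J_\infty\big]\ge1-C\delta,
\end{equation}
with $C$ independent of $M$ and $\delta$.

Take $\delta$ so small that $C\delta<1$. The limit $\tilde\pi$ is deterministic, so \eqref{full} gives $\tilde\pi_t(\{x_j\})\ge1$ for $j\in J_\infty$. But $\cR_\phi(\{x_j\})=0$ for $\phi<\phi_j$. The upper bound in \eqref{pde} therefore excludes $u_t(x_j)<\phi_j$. Hence $u_t(x_j)=\phi_j$ for all $j\in J_s$ and almost every $t$.

It follows that $\pi_t=\tilde\pi_t-\sum_{j\in J_s}m_j\delta_{x_j}$ is a weak solution of the problem in Theorem \ref{thm:finite}. By Theorem \ref{thm:unique}, it depends on neither $M$ nor $\delta$. On the event in \eqref{full} the coupling holds up to time $T$. So the probability that $\langle G,\widehat\pi^N_t\rangle$ deviates from $\langle G,\pi_t\rangle$ by a fixed amount, at some $t\le T$, has upper limit at most $C\delta$. Letting $\delta\to0$ finishes the proof. \qed

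\section{Uniqueness}\label{sec:unique}

\begin{Thm}\label{thm:unique}
Let $(\pi,u)$ and $(\pi',u')$ be weak solutions of \eqref{pde}, or of the problem in Theorem \ref{thm:finite}, with $\pi_0=\pi'_0$. Then $\pi=\pi'$.
\end{Thm}

\begin{proof}
Put $\nu_t=\pi_t-\pi'_t$ and $z_t=u_t-u'_t$.

\step1 We show that $\langle z_t,\nu_t\rangle\ge0$ for almost every $t$. By symmetry it suffices to check that $\pi_t\ge\pi'_t$ on $\{u_t>u'_t\}$.

For \eqref{pde}, this set is the countable union over $\phi\in Q$ of the sets $\{u'_t<\phi<u_t\}$. On each of them $\pi'_t\le\cR_\phi\le\pi_t$. For the problem in Theorem \ref{thm:finite}, the set does not meet $\D_s$. The inequality is then immediate from \eqref{rel+}. It also follows from \eqref{rel0}, because $u'_t<\psi$ on the set, so that $\mathfrak m'_t$ vanishes there.

\step2 Taking $G=1$ shows that $\nu_t(\T)=0$. By weak continuity and the uniform boundedness principle, the total variation of $\nu_t$ is bounded on $[0,T]$. Let $(f_n)_{n\ge1}$ be the nonconstant elements of the real orthonormal trigonometric basis, so that $f_n''=-c_nf_n$ and $\sum_nc_n^{-1}<\infty$. The function
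\[
\mathcal E(t)=\sum_nc_n^{-1}\langle f_n,\nu_t\rangle^2
\]
is continuous on $[0,T]$, and $\mathcal E(0)=0$. For $0<s<t$, the weak equation gives
\[
\mathcal E(t)-\mathcal E(s)=-2\int_s^t\sum_n\langle f_n,\nu_{t'}\rangle\Big(\int_\T f_nz_{t'}\,dx\Big)\,dt'
=-2\int_s^t\langle z_{t'},\nu_{t'}\rangle\,dt'\le0.
\]
The exchange of sum and integral is justified because the absolute sum of the Fourier coefficients of $z_{t'}$ is at most $C\|z_{t'}\|_{H^1}$. Letting $s\to0$ gives $\mathcal E\equiv0$, and hence $\nu\equiv0$.
\end{proof}

\end{document}
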